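\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\rA}{{\mathsf A}}
\newcommand{\rB}{{\mathsf B}}
\newcommand{\rC}{{\mathsf C}}
\newcommand{\rM}{{\mathsf M}}
\newcommand{\rV}{{\mathsf V}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Generalized associahedra and reflexive polytopes]
{The generalized associahedra that triangulate the boundary of a reflexive polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ehrenborg, Hetyei and Readdy realized the type $B$ associahedron as a pulling triangulation of the Legendre polytope. We determine how far this theorem extends among the finite irreducible Coxeter groups. The cluster complex is a regular unimodular triangulation of the boundary of some reflexive polytope exactly in the types $A_n$, $B_n$, $H_3$ and $I_2(m)$ with $m\leq 7$. It is a unimodular pulling triangulation exactly in the types $A_n$ and $B_n$. In type $H_3$ one may use the root polytope of type $C_3$. We also prove that the type $B$ realization is unique among polytopes with a totally unimodular vertex matrix, and we find all pulling orders that produce it.
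\end{abstract}

\maketitle

\section{Introduction}

Root polytopes provide simple models for several complexes of Catalan combinatorics. Ehrenborg, Hetyei and Readdy~\cite{EHR} proved that Simion's type $B$ associahedron $\Gamma_n^B$~\cite{Simion} is isomorphic to a pulling triangulation of the boundary of the Legendre polytope $P_n$, the convex hull of the roots of type $A_n$. They asked which other simplicial polytopes arise by pulling simpler ones. The nearest candidates are the cluster complexes $\Delta(W)$ of the finite Coxeter groups~\cite{FZ-Y,FR}, since $\Gamma_n^B=\Delta(B_n)$. Some condition is needed, because a simplicial polytope is its own pulling triangulation. We retain two features of their theorem: the polytope is reflexive and the triangulation is unimodular. These features make the $h$-vector of the complex equal to the Ehrhart $h^*$-vector of the polytope.

Earlier work concerns particular polytopes or particular fans. The uniform flag triangulations of $\partial P_n$ were classified in~\cite{EHR2}. Ceballos, Padrol and Sarmiento~\cite{CPS} studied the related triangulations of types $A$ and $B$ inside a product of two simplices. Hatanaka~\cite{Hatanaka} observed that the facet normals of the cyclohedron form a root system. Suyama~\cite{Suyama} determined the graphs whose standard graph associahedron gives a weak Fano toric variety. His list includes paths and cycles, and so it supplies reflexive polytopes in types $A$ and $B$. Aoki, Higashitani, Iyama, Kase and Mizuno~\cite{AHIKM} studied the same convexity condition for the $g$-vector fans of finite-dimensional algebras.

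In this paper we fix only the abstract complex and allow every reflexive polytope. Let $W$ be irreducible. We prove that $\Delta(W)$ is a regular unimodular triangulation of the boundary of a reflexive polytope if and only if $W$ has type
$$A_n,\qquad B_n,\qquad H_3\qquad\text{or}\qquad I_2(m)\ \text{ with } m\leq 7 .$$
Such a triangulation can be obtained by pulling the vertices if and only if $W$ has type $A_n$ or $B_n$; see Theorem~\ref{theorem_main}. In toric language, the first list consists of the generalized associahedra that occur, up to combinatorial equivalence, as moment polytopes of smooth projective weak Fano toric varieties. In type $B$ we also prove a converse to the theorem of~\cite{EHR}: total unimodularity forces both the Legendre polytope and the triangulation. This replaces their sufficient condition on the pulling order by a necessary and sufficient one; see Theorem~\ref{theorem_unique}.

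Section~\ref{section_preliminaries} recalls cluster complexes and reflexive polytopes, and Section~\ref{section_relations} collects tools for decomposing linear relations among the rays of a fan. In Section~\ref{section_main} we state the classification and give the constructions. Uniqueness in type $B$ is proved in Section~\ref{section_unique}. Sections~\ref{section_DE}--\ref{section_H} exclude the types $D$ and $E$, the type $F_4$ and the type $H_4$. None of the proofs relies on a computer. The last section lists some open questions.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{Cluster complexes}

Let $W$ be a finite irreducible Coxeter group of rank $n$ with Coxeter number $h$. The \emph{cluster complex} $\Delta(W)$ is a flag simplicial $(n-1)$-sphere, dual to the generalized associahedron~\cite{FZ-Y,FR}. Its vertices are the positive roots and the negative simple roots. Two involutions $\tau_+$ and $\tau_-$ generate a group of automorphisms, and each orbit contains a negative simple root. The vertex $-\alpha$ is adjacent to another vertex $\beta$ exactly when $\alpha$ does not occur in the simple root expansion of $\beta$. The link of $-\alpha$ is the join of the cluster complexes of the components that remain when $\alpha$ is deleted from the diagram. The complex $\Delta(I_2(m))$ is a cycle of length $m+2$.

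\begin{lemma}[Fomin--Zelevinsky~\cite{FZ-II}]
\label{lemma_quiver}
Let $W$ be simply laced and let $\sigma$ be a facet of $\Delta(W)$. For distinct $x,y\in\sigma$ the link of $\sigma-\{x,y\}$ is a quadrilateral or a pentagon. The graph on $\sigma$ that joins $x$ and $y$ in the pentagonal case is connected.
\end{lemma}
\noindent
Indeed, this is the underlying graph of the exchange quiver of $\sigma$, and mutation preserves connectedness.

For three groups we need explicit descriptions. Name the nodes along the diagram $a,b,b,a$ for $F_4$, name them $a,b,c$ for $H_3$, and $a,b,c,d$ for $H_4$. In the last two cases the edge $ab$ has label $5$. Declare the nodes alternately odd and even, starting with odd. The orbit belonging to a node $x$ consists of vertices $x_t$, where $t\in\Zzz_{h+2}$ has the parity of the node. In $F_4$ the parity distinguishes the two nodes with the same name. The vertex $x_0$ or $x_1$ is $-\alpha_x$, the two involutions act by $t\mapsto -t$ and $t\mapsto 2-t$, and
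$$x_{t-1}+x_{t+1}=\sum_{y}2\cos(\pi/m_{xy})\,(y_t)_+ .$$
Here $y$ runs over the neighbors of $x$ in the diagram, the roots have equal length, and $(\cdot)_+$ replaces a negative simple root by zero. Reading off the vanishing coefficients gives Table~\ref{table_adjacency}. For instance, in $H_4$ the coefficients of $\alpha_d$ in $d_2,d_4,\ldots,d_{16}$ are $1,0,0,\phi,0,1,\phi,0$, where $\phi$ is the golden ratio.

\begin{table}[ht]
\begin{tabular}{|c|c|l|}
\hline
Type & $h+2$ & Differences\\
\hline\hline
$F_4$ & $14$ & $aa$: $1,3,4,7$;\quad $ab$: $0,1,2$;\quad $bb$: $1$\\
\hline
$H_3$ & $12$ & $ab$: $1$;\quad $ac$: $0,2$;\quad $bc$: $1$;\quad $cc$: $4$\\
\hline
$H_4$ & $32$ & $ab$: $1$;\quad $ac$: $0,2$;\quad $ad$: $1,3$;\quad $bc$: $1$;\\
 & & $bd$: $0,2$;\quad $cd$: $1,5$;\quad $dd$: $4,6,10,16$\\
\hline
\end{tabular}
\vspace*{3mm}
\caption{The vertices $x_s$ and $y_t$ are adjacent exactly when $s-t$ or $t-s$ is listed for the pair $xy$, modulo $h+2$.}
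\label{table_adjacency}
\end{table}

We write a cycle as a list in parentheses, and we write $\{x,y\}*K$ for the suspension of $K$ with poles $x$ and $y$.

\subsection{The Legendre polytope and tubes}

Following~\cite{EHR}, the \emph{arrow} $(i,j)$ with tail $i$ and head $j$ is the vertex $e_j-e_i$ of $P_n$. We take $i,j\in\Zzz_{n+1}$. Two arrows lie in a common proper face unless the head of one is the tail of the other. Two arrows with a common head or a common tail span an edge. Two arrows on four distinct nodes form a diagonal of a square face.

Consider the path or the cycle with nodes $1,2,\ldots,n+1$. A \emph{tube} is a nonempty proper connected set of nodes. Two tubes are \emph{compatible} if they are nested, or if they are disjoint and not joined by an edge. The complex of pairwise compatible tubes is $\Delta(A_n)$ for the path and $\Delta(B_n)$ for the cycle. Assign to a tube $T=\{i,\ldots,j-1\}$ the arrow $v_T=\sum_{s\in T}(e_{s+1}-e_s)=(i,j)$. These vectors span the normal fan of a graph associahedron, and each maximal cone is generated by a basis of the root lattice~\cite{CD,Zelevinsky}.

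\subsection{Reflexive polytopes}

A lattice polytope $P$ with the origin in its interior is \emph{reflexive} if each facet lies in a hyperplane $\ell=1$ for an integral linear form $\ell$. A lattice triangulation of $\partial P$ is \emph{unimodular} if the vertices of each maximal simplex form a lattice basis. It then uses all nonzero lattice points of $P$. It is \emph{regular} if one assignment of heights to its vertices induces it on every facet of $P$. A pulling triangulation is regular and has no new vertices, that is, it uses only the vertices of $P$. Each of its simplices contains the first vertex of the smallest face of $P$ containing that simplex.

\section{Relations in a flag fan}
\label{section_relations}

The language of primitive relations is due to Batyrev~\cite{Batyrev}. Lemma~\ref{lemma_contractible} is the flag case of results of Reid~\cite{Reid} and Casagrande~\cite{Casagrande}. The other statements in this section are also elementary toric geometry. We prove them in the forms that we need.

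\begin{definition}
A \emph{flag fan} is a complete fan whose maximal cones are generated by lattice bases, whose simplicial complex $\Delta$ is flag, and whose maximal cones are the domains of linearity of a convex function $\psi$.
\end{definition}

We identify the vertices of $\Delta$ with the ray generators. A \emph{relation} is a formal integer combination $\gamma=\sum_v\gamma(v)\,v$ of vertices that evaluates to the zero vector. Its \emph{degree} is $\sum_v\gamma(v)$ and its \emph{height} is $\sum_v\gamma(v)\psi(v)$. Its \emph{negative support} is the set of vertices with negative coefficient.

Two nonadjacent vertices $x$ and $y$ have a unique \emph{primitive relation} $x+y-N$, where $N$ is a nonnegative combination supported on a face. Neither $x$ nor $y$ occurs in $N$, and the height is positive. A relation is \emph{effective} if it is a sum of primitive relations. We write $\gamma\succeq\gamma'$ when $\gamma-\gamma'$ is effective.

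A \emph{wall} is a face of codimension one, and its \emph{apexes} $x,x'$ are the two vertices of its link. The \emph{wall relation} is the unique relation $x+x'-\sum_v k_v v$ with $v$ in the wall. We call $k_v$ its \emph{weight} at $v$.

\begin{lemma}
\label{lemma_rewrite}
Let $\gamma=U-U'$ be a relation, where $U$ and $U'$ are nonnegative and $U'$ is supported on a face. Then $\gamma$ is effective, and $\gamma\succeq\rho$ for the primitive relation $\rho$ of any two nonadjacent vertices occurring in $U$. In particular, wall relations are effective.
\end{lemma}
\begin{proof}
Starting with the given pair, repeatedly replace a nonadjacent pair $x+y$ in $U$ by the corresponding $N$. Each step lowers the height by at least a fixed positive amount, and convexity bounds the height from below. The process ends with a combination that is supported on a face and represents the same vector as $U'$. This combination is $U'$.
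\end{proof}

\begin{proposition}
\label{proposition_criterion}
A flag complex is a regular unimodular triangulation of the boundary of a reflexive polytope if and only if it is the complex of a flag fan in which all primitive relations have nonnegative degree.
\end{proposition}
\begin{proof}
Given the triangulation, take the cones over its simplices. The gauge function of the polytope is convex, linear on each cone and equal to $1$ at each vertex. Hence the degrees are nonnegative. Adding a large multiple of this function to the heights gives $\psi$.

Conversely, all wall relations have nonnegative degree by Lemma~\ref{lemma_rewrite}. So the piecewise linear function with value $1$ at every vertex is convex. The set where it is at most $1$ is a reflexive polytope, and $\psi$ induces the triangulation of its boundary.
\end{proof}

We call a flag fan with this property \emph{weak Fano}. A primitive relation $x+y-N$ is \emph{contractible} if the link of the support of $N$ is a suspension with poles $x$ and $y$.

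\begin{lemma}[Reid, Casagrande]
\label{lemma_contractible}
Every effective relation is a sum of contractible relations.
\end{lemma}
\begin{proof}
By induction on the height, it suffices to treat a primitive relation $\rho=x+y-N$ that is not a sum of two nonzero effective relations. Let $\tau$ be the support of $N$. Suppose that $\tau\cup\{u\}$ is a face and that $u\neq x$ is not adjacent to $x$. Lemma~\ref{lemma_rewrite}, applied to $(x+y+u)-(N+u)$, shows that $\rho$ is the primitive relation of $x$ and $u$. Thus $u=y$. The same holds with $x$ and $y$ exchanged, and the claim follows since $\Delta$ is flag.
\end{proof}

Modulo a vertex $v$, the link of $v$ is again the complex of a flag fan. Each relation of this fan has a unique \emph{lift} to a relation supported on $v$ and its neighbors. Lifting is additive, and lifts of effective relations are effective by Lemma~\ref{lemma_rewrite}. We may therefore apply Lemmas~\ref{lemma_rewrite} and~\ref{lemma_contractible} inside a link.

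For a facet $\sigma$ and a vertex $u$, let $\rho_\sigma(u)$ be the relation obtained by subtracting from $u$ its expansion in the basis $\sigma$. It is effective. If the negative support of a relation $\gamma$ lies in $\sigma$, then
\begin{equation}
\label{equation_expand}
\gamma=\sum_{u\notin\sigma}\gamma(u)\,\rho_\sigma(u)
\end{equation}
with nonnegative coefficients. Suppose that $u$ has coordinate $-k<0$ at $x\in\sigma$. Let $\omega$ be the relation of the wall $\sigma-\{x\}$ and let $\sigma'$ be the other facet containing this wall. Then
\begin{equation}
\label{equation_step}
\rho_\sigma(u)=k\,\omega+\rho_{\sigma'}(u).
\end{equation}

Call a set $E$ of vertices \emph{solid} if every face contained in $E$ extends to a facet contained in $E$. An \emph{exit} is a wall contained in $E$ with an apex outside~$E$.

\begin{lemma}
\label{lemma_exit}
Let $E$ be solid. If the negative support of a relation $\gamma$ is a face contained in $E$, and $\gamma(u)>0$ for some $u\notin E$, then $\gamma\succeq\omega$ for the relation $\omega$ of an exit.
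\end{lemma}
\begin{proof}
Choose a facet $\sigma\subseteq E$ containing the negative support. Then $\gamma\succeq\rho_\sigma(u)$. Equation~\eqref{equation_step} applies as long as the current facet does not contain $u$, and each step lowers the height. The resulting walk therefore reaches a facet containing $u$, and on its way it crosses an exit.
\end{proof}

Finally, let $\tau$ be a face of codimension two with link $(p_1,\ldots,p_r)$. Modulo $\tau$ we obtain a plane fan, oriented so that $\det(p_j,p_{j+1})=1$. We refer to the relation $\omega_j$ of the wall $\tau\cup\{p_j\}$ as the wall relation \emph{at} $p_j$. Its weight $k_j$ at $p_j$ satisfies $p_{j-1}+p_{j+1}=k_jp_j$ in the plane.

\begin{lemma}
\label{lemma_polygon}
With this notation the following hold.
\begin{enumerate}[(a)]
\item If $k_i\leq 0$, then $\omega_i=\sum_{j\neq i}\det(p_{i+1},p_j)\,\omega_j$. The coefficient is $0$ for $j=i+1$, it is $-k_i$ for $j=i-1$, and it is positive otherwise.
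\item Suppose that $p_i=-p_l$ in the plane. The relation $p_i+p_l-(\text{a combination of }\tau)$ equals $\sum_j|\det(p_i,p_j)|\,\omega_j$, summed over the interior of either arc from $p_i$ to $p_l$. If the arc has two interior vertices, then their weights and their coefficients equal $1$. If it has four, then the sequence of their weights is one of
$$(1,2,2,1),\quad(2,1,3,1),\quad(1,3,1,2),\quad(3,1,2,2),\quad(2,2,1,3).$$
\item Suppose that $r=4$ and $k_1\neq0$. Then $p_1+p_3$ lies in the span of $\tau$, and we have $k_3=-k_1$ and $\omega_3=\omega_1+k_1\omega_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (b) the two sides have the same coefficient at every $p_j$, and a relation supported on $\tau$ is zero. The signs in (a) hold because the angle from $p_{i+1}$ to $p_{i-1}$ is at most $\pi$. A unimodular subdivision of a half-plane arises from one with a single interior ray by repeatedly inserting the sum of two neighboring generators; compare~\cite[Section~2.5]{Fulton}. This gives the lists in~(b). In (c) we have $1=\det(p_3,p_4)=1-k_1k_2$. Hence $k_2=0$, and the rest follows.
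\end{proof}

\section{Cluster complexes represented as triangulations}
\label{section_main}

We can now state the classification. Recall that $I_2(3)=A_2$ and $I_2(4)=B_2$.

\begin{theorem}
\label{theorem_main}
Let $W$ be a finite irreducible Coxeter group.
\begin{enumerate}[(1)]
\item The complex $\Delta(W)$ is isomorphic to a regular unimodular triangulation of the boundary of a reflexive polytope if and only if $W$ has type $A_n$, $B_n$, $H_3$ or $I_2(m)$ with $m\leq7$.
\item It is isomorphic to such a triangulation without new vertices if and only if $W$ has type $A_n$ or $B_n$. In these cases one may take a pulling triangulation.
\end{enumerate}
\end{theorem}

We start with the known cases. In the next statement type $B$ is the theorem of~\cite{EHR}, and the weak Fano property in both types is contained in~\cite{Suyama}.

\begin{proposition}
\label{proposition_AB}
For the path and for the cycle, the convex hull of the arrows $v_T$ is reflexive. Pulling the tubes in order of increasing size gives a unimodular triangulation of its boundary, equal to the complex of compatible tubes.
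\end{proposition}
\begin{proof}
The primitive relation of incompatible tubes $T$ and $T'$ is given by
$$v_T+v_{T'}=v_{T\cup T'}+\sum_K v_K,$$
where $K$ runs over the components of $T\cap T'$. The first term on the right is omitted when $T\cup T'$ contains all nodes, and only then can there be two components. So there are at most two terms, and Proposition~\ref{proposition_criterion} applies. All $v_T$ are vertices of the polytope, since they lie on a sphere.

If $v_T$ and $v_{T'}$ lie in a common proper face, then there are exactly two terms on the right. Both lie in every face containing $v_T$ and $v_{T'}$, and one of them is pulled before $v_T$ and $v_{T'}$. Hence incompatible tubes do not form an edge of the pulling triangulation. This triangulation is thus contained in the flag complex of tubes. They are equal because both triangulate the boundary.
\end{proof}

\begin{proposition}
\label{proposition_H3}
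The complex $\Delta(H_3)$ is a regular unimodular triangulation of the boundary of the root polytope of type $C_3$.
\end{proposition}
\begin{proof}
This polytope is the octahedron with vertices $\pm2e_i$. It is reflexive in the lattice of integer vectors with even coordinate sum, and each facet is twice a unimodular triangle. Set $p_1=e_1$, $p_3=e_2$, $p_5=e_3$ and $p_{t+6}=-p_t$. Label the $18$ roots by
$$a_t=2p_t,\qquad b_t=p_{t-1}+p_{t+1},\qquad c_t=p_{t-2}+p_{t+2}.$$
In each of the six facets $\{a_{t-2},a_t,a_{t+2}\}$, join $c_t$ to $b_{t-1}$, $a_t$ and $b_{t+1}$. In the two facets $\{a_{t-4},a_t,a_{t+4}\}$, join the three edge midpoints. The result is a unimodular triangulation with the edges listed in Table~\ref{table_adjacency}. It is a $2$-sphere contained in $\Delta(H_3)$, so the two are equal. The relations of the walls inside the facets are
$$a_{t-1}+a_{t+1}-2b_t,\quad b_{t-1}+b_{t+1}-a_t-c_t,\quad a_t+c_{t+6}-c_{t-2}-c_{t+2}.$$
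All three are positive on the heights $6$, $5$, $3$ assigned to the letters $a$, $b$, $c$. Hence the triangulation is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
The possible numbers of boundary lattice points of a reflexive polygon are $3,4,\ldots,9$; see~\cite{PR}. This settles (1) for $I_2(m)$. The other cases of~(1) follow from Propositions~\ref{proposition_AB} and~\ref{proposition_H3}, and from Propositions~\ref{proposition_DE}, \ref{proposition_F} and~\ref{proposition_H} below together with Proposition~\ref{proposition_criterion}.

If there are no new vertices, then every nonzero lattice point of the polytope is a vertex. Two distinct vertices that are congruent modulo twice the lattice must then have the origin as their midpoint. The vertices are primitive, so there are at most $2(2^n-1)$ of them. This excludes $H_3$ and $I_2(m)$ with $m\geq5$, and proves~(2).
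\end{proof}

\section{Uniqueness in type $B$}
\label{section_unique}

Each cyclic order $\zeta$ of the $n+1$ nodes determines a triangulation $\Gamma_\zeta\cong\Gamma_n^B$ of $\partial P_n$, as in Proposition~\ref{proposition_AB}. Two arrows are adjacent in $\Gamma_\zeta$ when the closed arcs running from their tails to their heads are nested or disjoint. We use Heller's theorem~\cite{Heller}: a totally unimodular matrix of rank $n$ has at most $n(n+1)$ distinct nonzero columns, and in the case of equality these columns are a linear image of the root system $A_n$. Regularity is not assumed in the next result.

\begin{theorem}
\label{theorem_unique}
Let $n\geq3$.
\begin{enumerate}[(1)]
\item Let $P$ be an $n$-dimensional polytope with the origin in its interior and with a totally unimodular vertex matrix. If $\Gamma_n^B$ is isomorphic to a triangulation of $\partial P$ without new vertices, then $P$ is linearly isomorphic to $P_n$.
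\item Exactly $n!$ triangulations of $\partial P_n$ are isomorphic to $\Gamma_n^B$, namely the triangulations $\Gamma_\zeta$.
\item A pulling order on $P_n$ yields a complex isomorphic to $\Gamma_n^B$ if and only if there is a cyclic order $\zeta$ such that the first vertex of every square face lies on the diagonal whose two arcs are nested or disjoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (1) follows from Heller's theorem, since $\Gamma_n^B$ has $n(n+1)$ vertices.

For (2), let $f$ be an isomorphism from the complex of tubes of the cycle to a triangulation of $\partial P_n$. Every arrow shares no proper face with exactly $2n-1$ arrows. Call an arrow \emph{full} if it is adjacent to all the remaining arrows. A one-element tube is incompatible with exactly $2n-1$ tubes, so its image is full. Two full arrows $(i,j)$ and $(i,k)$ cannot exist, since for a fourth node $l$ both diagonals of the square $\{i,l\}\times\{j,k\}$ would be edges. Similarly, full arrows have distinct heads.

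Hence the full arrows are precisely the $n+1$ arrows $f(\{s\})$, and they form a permutation of the nodes. This permutation is a single cycle $\zeta$, because the incompatibility graph of the one-element tubes is connected. After relabeling the nodes and possibly composing $f$ with a reflection, we may assume that $f(\{s\})=(s,s+1)$.

The one-element tubes incompatible with $T=\{i,\ldots,j-1\}$ are $\{i-1\}$ and $\{j\}$. The full arrows not adjacent to $(k,l)$ are $(k-1,k)$ and $(l,l+1)$. Thus $f(T)$ is $(i,j)$ or $(j+1,i-1)$. These two arrows coincide when $|T|=n$. When $|T|<n$, the tube $T$ is compatible with the complement of $\{j+1\}$, whose image is $(j+2,j+1)$. So $j+1$ is not the tail of $f(T)$, and $f(T)=(i,j)$. The triangulation is therefore $\Gamma_\zeta$. Its full arrows determine $\zeta$, which proves~(2).

A pulling triangulation uses the diagonal through the first vertex of each square. So the condition in (3) says that it has the same edges as $\Gamma_\zeta$. Since $\Gamma_\zeta$ is flag, this holds exactly when the two triangulations are equal.
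\end{proof}

\section{The types $D$ and $E$}
\label{section_DE}

In these types the branch node of the diagram forces a relation of negative degree.

\begin{proposition}
\label{proposition_DE}
For $W$ of type $D_n$ with $n\geq4$, or of type $E_6$, $E_7$ or $E_8$, no flag fan with complex $\Delta(W)$ is weak Fano.
\end{proposition}
\begin{proof}
Let $x$ be the negative simple root at the branch node. Its link is the join of three nonempty complexes $\Delta_1$, $\Delta_2$ and $\Delta_3$. Some primitive relation has a positive coefficient at $x$. By Lemma~\ref{lemma_contractible} there is a contractible relation $x+x'-N$. Let $\tau$ be the support of $N$, and choose a facet $\sigma\supseteq\tau\cup\{x\}$.

Consider the graph on $\sigma$ from Lemma~\ref{lemma_quiver}. Vertices lying in different $\Delta_i$ are not joined. By connectedness, $x$ is joined to a vertex in each $\Delta_i$. On the other hand, if $y\in\sigma-\{x\}$ is not in $\tau$, then the link of $\sigma-\{x,y\}$ is a suspension with poles $x$ and $x'$, hence a quadrilateral. Thus all vertices joined to $x$ lie in $\tau$. It follows that $|\tau|\geq3$, so $x+x'-N$ has negative degree.
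\end{proof}

\section{The type $F_4$}
\label{section_F}

Here we argue by descent on the height.

\begin{proposition}
\label{proposition_F}
No flag fan with complex $\Delta(F_4)$ is weak Fano.
\end{proposition}
\begin{proof}
Suppose that such a fan is weak Fano. Table~\ref{table_adjacency} is invariant under all translations and reflections of $\Zzz_{14}$, and it gives
$$\lk(b_0)=\{a_{-1},a_1\}*(a_{-2},b_{-1},a_0,b_1,a_2).$$
The link of $a_0$ has $12$ vertices. Hence no $b_t$ is a pole of the whole complex or of a vertex link. The links of $\{a_0,a_1\}$, $\{a_0,a_3\}$ and $\{a_0,a_4\}$ have lengths $6$, $6$ and $5$, and the link of $\{a_0,a_7\}$ contains no $b_t$. In a contractible relation $x+y-N$ the coefficients of $N$ add up to at most $2$. So a contractible relation with a positive coefficient at a $b$-vertex is one of
$$\rM_t=b_{t-1}+b_{t+1}-a_t-b_t,\qquad
\rM_t^{\pm}=b_{t\pm1}+a_{t\mp2}-a_{t\pm2}-b_t .$$

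The set $E$ of all $a$-vertices is solid. Its maximal faces are the translates of $\{a_0,a_3,a_4,a_7\}$ and $\{a_0,a_3,a_7,a_{10}\}$. Up to symmetry, the only exit is $\{a_{-2},a_1,a_2\}$, and its apexes are $b_0$ and $a_5$.

Let $G$ be an exit relation of least height, and write it as a sum of contractible relations. The $b$-coefficients of $G$ are nonnegative and have sum $1$. The only contractible relations for which this sum is positive are the $\rM_t$. So we may assume that $\rM_1$ is a summand. Its coefficient at $b_1$ is negative, so one of $\rM_0$, $\rM_0^+$, $\rM_2$ and $\rM_2^-$ is also a summand. After a reflection, we have $G\succeq\gamma$, where $\gamma$ is one of
$$\rM_1+\rM_2=b_0+b_3-a_1-a_2,\qquad \rM_1+\rM_2^-=b_0+a_4-a_0-a_1 .$$
By Lemma~\ref{lemma_exit} we have $\gamma\succeq G'$ for an exit relation $G'$. Minimality forces $\gamma=G'$. But an exit relation involving $b_0$ also involves $a_5$ or $a_{-5}$, a contradiction.
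\end{proof}

\section{The type $H_4$}
\label{section_H}

This section completes the proof of Theorem~\ref{theorem_main}.

\begin{proposition}
\label{proposition_H}
No flag fan with complex $\Delta(H_4)$ is weak Fano.
\end{proposition}

Suppose that we are given such a weak Fano fan. We again decompose an exit relation of least height, but now several steps are needed to reach a lower one.

\subsection{The lowest exit}

The subscripts of $a$ and $c$ are odd, and those of $b$ and $d$ are even. Table~\ref{table_adjacency} gives
\begin{align*}
\lk(b_0)&=\{a_{-1},a_1\}*(d_{-2},c_{-1},d_0,c_1,d_2),\\
\lk(c_1)&=\{d_0,d_2\}*(a_{-1},b_0,a_1,b_2,a_3,d_6,d_{-4}),\\
\lk(a_1,d_2)&=(d_{-2},b_0,c_1,b_2,c_3),\\
\lk(d_{-2},d_2)&=(d_8,c_3,a_1,b_0,a_{-1},c_{-3},d_{-8}),\\
\lk(d_{-8},d_{-2})&=(d_{-12},c_{-7},a_{-5},c_{-3},d_2,d_8,d_{14}),\\
\lk(d_{-8},d_2)&=(d_{-4},c_{-3},d_{-2},d_8,d_{-14}).
\end{align*}
The set $E$ of all $d$-vertices is solid. Its maximal faces are the translates of $\{d_{-8},d_{-2},d_2,d_8\}$ and $\{d_0,d_6,d_{16},d_{22}\}$. The exits are the images of $\{d_{-8},d_{-2},d_2\}$ under the symmetries generated by $t\mapsto t+2$ and $t\mapsto-t$. We may assume that the relation $G$ of this wall has the least height among the exit relations.

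\begin{lemma}
\label{lemma_G}
We have $G=c_{-3}+d_8-d_{-2}-d_2$.
\end{lemma}
\begin{proof}
The last three links above contain further exits at $d_8$, $d_{-12}$ and $d_{-4}$, respectively. By minimality and Lemma~\ref{lemma_polygon}(a), the weight of $G$ is at least $0$ at $d_{-8}$, and at least $1$ at each of $d_2$ and $d_{-2}$. Since the degree is nonnegative, equality holds throughout.
\end{proof}

Call an effective relation $\gamma$ \emph{small} if $G\succeq\gamma$ and $\gamma\neq G$. Small relations have degree zero, effective summands of small relations are small, and no exit relation is small. The lemmas of the next subsection use only these three properties. Hence they remain true after any symmetry of the subscripts.

\subsection{Small relations}

Let $s(\gamma)$ be the sum of the coefficients of $\gamma$ at all $a$-, $b$- and $c$-vertices.

\begin{lemma}
\label{lemma_s}
Let $\gamma$ be small. If its negative support is a face containing no $a$-vertex and no $b$-vertex, then $s(\gamma)\leq0$. In particular, a small relation of a wall $\{c_1,d,d'\}$ with $d\in\{d_0,d_2\}$ and $d'\in\{d_6,d_{-4}\}$ has weight at least $1$ at $c_1$.
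\end{lemma}
\begin{proof}
If the face lies in $E$, this follows from Lemma~\ref{lemma_exit}. Otherwise we may assume that it lies in a facet $\sigma=\{c_1,d,d_6,d_{-4}\}$. By~\eqref{equation_expand} it suffices to treat $\gamma=\rho_\sigma(u)$. If $s(\rho_\sigma(u))>0$, then the coefficient of $c_1$ is nonnegative, and we are back in the first case.
\end{proof}

We introduce names for the following formal expressions:
\begin{align*}
\rA_t(p)&=a_{t-1}+a_{t+1}-b_t-p, & \rA_t&=a_{t-1}+a_{t+1}-2b_t,\\
\rB_t&=b_{t-1}+b_{t+1}-a_t-c_t, & \rC_t&=c_{t-1}+c_{t+1}-b_t-d_t,\\
\rC_t^\pm&=c_{t\pm1}+d_{t\mp2}-b_t-d_{t\pm2}, & \rV_t^\pm&=a_{t\pm2}+d_{t\mp5}-c_t-d_{t\pm5}.
\end{align*}
Here $p\in\{b_t,d_{t-2},c_{t-1},d_t,c_{t+1},d_{t+2}\}$. Whenever one of these expressions is a relation, it is effective. A statement such as $\gamma\succeq\rB_1$ includes the assertion that $\rB_1$ is a relation.

\begin{lemma}
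\label{lemma_heptagon}
Let $\gamma=U-kc_1-jd$ be small, where $d\in\{d_0,d_2\}$, $j\geq0$, and $U\neq0$ is a nonnegative combination of $a_{-1},b_0,a_1,b_2,a_3$. Then $\rV_1^+$ and $\rV_1^-$ are relations, and $U$ is a multiple of $a_{-1}+a_3$.
\end{lemma}
\begin{proof}
Since the degree is zero we have $s(\gamma)=j$, so $j=0$ by Lemma~\ref{lemma_s}. Now let $d$ be either of $d_0$ and $d_2$. In the plane fan of $\lk(c_1,d)$ the combination $U$ evaluates to zero. Hence the weights at $d_6$ and $d_{-4}$ in this fan are positive, for otherwise the other five vertices would lie in a pointed cone.

Every vertex of $U$ has a negative coordinate in the basis $d_6,d_{-4}$. As $U$ evaluates to zero, each of the two coordinates is negative for some vertex of $U$. By~\eqref{equation_expand} and~\eqref{equation_step}, the wall relations at $d_6$ and $d_{-4}$ are small. Their weights at $c_1$ are positive by Lemma~\ref{lemma_s}, so their weights at $d$ are at most zero. This holds for both choices of $d$. By Lemma~\ref{lemma_polygon}(c) the weights at $d$ vanish, and the two wall relations are $\rV_1^+$ and $\rV_1^-$.

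Their sum is $a_{-1}+a_3-2c_1$. So $a_{-1}$ and $a_3$ are opposite in the plane, and $b_0,a_1,b_2$ lie strictly on one side of the line through them. These three vertices cannot occur in $U$.
\end{proof}

\begin{lemma}
\label{lemma_A}
If $\omega$ is a small relation of a wall that contains $b_0$ and has apexes $a_{-1}$ and $a_1$, then $\omega\succeq\rA_0(p)$ for some $p$. If $\rA_0(p)+\rB_1$ is small, then $p\notin\{d_0,c_1,d_2\}$. If $\rA_0(p)+\rB_{-1}$ is small as well, then $p=b_0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_rewrite} in the link of $b_0$, we have $\omega\succeq a_{-1}+a_1-N-kb_0$, where $N\geq0$ is supported on an edge of the pentagon $(d_{-2},c_{-1},d_0,c_1,d_2)$. The inequality $k\leq0$ contradicts Lemma~\ref{lemma_s} for the edge $\{d_{-2},d_2\}$, and it contradicts Lemma~\ref{lemma_heptagon} for the other edges. So $k\geq1$, and the first claim follows since the degree is zero. For the second claim apply Lemma~\ref{lemma_heptagon} to $\rA_0(p)+\rB_1=a_{-1}+b_2-c_1-p$. The third follows by symmetry.
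\end{proof}

\begin{lemma}
\label{lemma_B}
Let $\omega$ be a small relation of a wall containing $a_1$. If either $\omega(c_{-1})+\omega(b_0)$ or $\omega(b_2)+\omega(c_3)$ is positive, then $\omega\succeq\rB_1$.
\end{lemma}
\begin{proof}
By symmetry assume that the first sum is positive. Lemma~\ref{lemma_contractible} in the link of $a_1$ gives a small summand $\gamma=x+y-N-ka_1$ of $\omega$ such that $\gamma(c_{-1})+\gamma(b_0)>0$ and $x+y-N$ is contractible in that link. The link has nine vertices. The vertices $c_{-1},c_1,c_3$ have four neighbors in it, and the others have five. So the support of $N$ is a $c$-vertex or an edge, and it consists of common neighbors of $x$ and $y$. Seven nonadjacent pairs $\{x,y\}$ meet $\{c_{-1},b_0\}$.

For $\{c_{-1},c_1\}$ and $\{c_{-1},d_2\}$ the support of $N$ contains $b_0$, and for $\{b_0,d_4\}$ it contains $c_{-1}$. This contradicts the choice of $\gamma$. For $\{c_{-1},c_3\}$, $\{c_{-1},b_2\}$ and $\{b_0,c_3\}$ the support is an edge in $E$. Then $k\leq0$, contradicting Lemma~\ref{lemma_s}. For $\{b_0,b_2\}$ we have $N=ic_1+jd$ with $i\geq1$, $j\geq0$ and $d\in\{d_0,d_2\}$. Lemma~\ref{lemma_heptagon} gives $k\geq1$, and thus $\gamma=\rB_1$.
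\end{proof}

\begin{lemma}
\label{lemma_R}
Let $R=b_0+c_3-xa_1-yd_2-zd_{-2}$ be the relation of the wall $\{a_1,d_2,d_{-2}\}$. Suppose that $\rA_0$ and $\rB_{-1}$ are relations and that $R+\rA_0+\rB_{-1}$ is small.
\begin{enumerate}[(1)]
\item If $x=1$, then $R=\rB_1+\rC_2$.
\item If $x=2$ and $z=-r<0$, then $R=Y+(r+1)\rB_1+r\,\rC_0^+$, where $Y$ is the relation of the wall $\{a_1,b_2,d_2\}$.
\end{enumerate}
In both cases all the summands are relations.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_B}, $\rB_1$ is a relation. Suppose first that $z=-r<0$. Let $Z$ be the relation of the wall $\{a_1,b_0,d_2\}$, and let $w$ be its weight at $b_0$. In the plane fan of $\lk(a_1,d_2)$ we have
$$c_1=wb_0-d_{-2},\qquad b_2=c_1-b_0,\qquad c_3=-b_0-rd_{-2}.$$
Then $1=\det(b_2,c_3)=1+(w-1)r$, so $w=1$ and $c_1+c_3=(r+1)b_2$ in the plane. Comparing coefficients gives $R=Y+(r+1)\rB_1+rZ$. Thus $Z$ is small, and
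$$Z=c_1+d_{-2}-b_0-ga_1-(1-g)d_2$$
for an integer $g$. Lemma~\ref{lemma_s} applied to $\rB_1+Z=b_2+d_{-2}-(1+g)a_1-(1-g)d_2$ shows that $g\geq0$. The relation
\begin{align*}
R-rZ+\rA_0={}&a_{-1}+c_3+(r-1)b_0+(1-x+rg)a_1\\
&-rc_1-(2-x+rg)d_2
\end{align*}
is also small. It contradicts Lemma~\ref{lemma_s} unless $x\geq2+rg$. This proves (2), and it shows that $z\geq0$ when $x=1$.

If $x=1$ and $z\geq1$, then
$$R+\rA_0+\rB_{-1}=b_{-2}+c_3+(z-1)d_2-c_{-1}-zd_{-2}$$
contradicts Lemma~\ref{lemma_s}. Hence $z=0$, $y=1$ and $R-\rB_1=\rC_2$.
\end{proof}

\begin{lemma}
\label{lemma_X}
Let $X=a_1+d_8-xc_3-yd_{-2}-gd_2$ be the relation of the wall $\{c_3,d_{-2},d_2\}$. Suppose that $\rB_1$ is a relation and that $X+\rB_1$ is small.
\begin{enumerate}[(1)]
\item If $X\neq\rV_3^-$, then $X\succeq\rA_2+\rB_3$, and both summands are relations.
\item If $y\leq0$, then $x\geq2$.
\end{enumerate}
\end{lemma}
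\begin{proof}
(1) We have $x\geq1$ by Lemma~\ref{lemma_s}. If $g\geq0$, then $y\leq0$, because $x+y+g=2$ and $X\neq\rV_3^-$. If $g<0$, then Lemma~\ref{lemma_polygon}(c) gives $X\succeq X'$, where $X'$ is the relation of $\{c_3,d_{-2},d_4\}$. This relation has positive weights at $d_4$ and $c_3$, so its weight at $d_{-2}$ is at most zero. In either case Lemma~\ref{lemma_polygon}(a) applies at $d_{-2}$ in a heptagon
$$\lk(c_3,d)=(d_{-2},a_1,b_2,a_3,b_4,a_5,d_8),\qquad d\in\{d_2,d_4\}.$$
Writing $\omega_v$ for the wall relation at $v$ in this heptagon, we get $X\succeq\omega_{b_2}+\omega_{a_3}$. Lemma~\ref{lemma_B} gives $\omega_{a_3}\succeq\rB_3$. Lemma~\ref{lemma_A}, applied with $\rB_1$ and $\rB_3$, gives $\omega_{b_2}\succeq\rA_2$.

(2) Take $d=d_2$. By (1) the expressions $\rA_2$ and $\rB_3$ are relations, so they equal $\omega_{b_2}$ and $\omega_{a_3}$. Let $k$ be the weight of $\omega_{b_4}$ at $b_4$. Lemma~\ref{lemma_polygon}(a) gives
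\begin{equation}
\label{equation_X}
X=\rA_2+2\rB_3+\omega_{b_4}+(k-2)\,\omega_{a_5}-y\,\omega_{d_8},\qquad k\geq3.
\end{equation}
By Lemma~\ref{lemma_A} we have $\omega_{b_4}\succeq\rA_4(p)$ with $p\notin\{d_2,c_3,d_4\}$. Also $p\neq b_4$, since $k\neq2$. Thus $p\in\{c_5,d_6\}$.

We estimate the weights at $c_3$ in~\eqref{equation_X}. The weight of $\omega_{a_5}$ is at least $1$, for otherwise Lemma~\ref{lemma_B} gives $\omega_{a_5}\succeq\rB_5$, and Lemma~\ref{lemma_A} excludes both values of $p$. If $\omega_{d_8}$ occurs, then its weight is positive by Lemma~\ref{lemma_s}. Since $2\rB_3$ contributes $2$, it remains to show that the weight of $\omega_{b_4}$ at $c_3$ is at least $-1$.

For $\sigma=\{a_5,b_4,c_3,d_2\}$ we have $\omega_{b_4}=\rA_4(p)+\rho_\sigma(p)$. So this weight is the $c_3$-coordinate of $p$ in the basis $\sigma$. We compute it in the pentagon $\lk(a_5,b_4)=(d_2,c_3,d_4,c_5,d_6)$. It is $-1$ for $p=d_6$. For $p=c_5$ it is $-w$, where
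$$\omega=c_5+d_2-wd_6-ib_4-ja_5$$
is the wall relation at $d_6$. Suppose that $p=c_5$ and $w\geq2$. Then $\rho_\sigma(c_5)\succeq\omega$ by~\eqref{equation_step}, so $\omega$ is small. The vector $a_3+a_5=b_4+c_5$ is not in the span of $b_4$ and $d_6$, so $j=0$ by Lemma~\ref{lemma_polygon}(c). But then $i=2-w\leq0$, and $\omega$ contradicts Lemma~\ref{lemma_s}.
\end{proof}

\subsection{Decomposing the lowest exit}

\begin{proof}[Proof of Proposition~\ref{proposition_H}]
By Lemma~\ref{lemma_G} the vertices $d_8$ and $c_{-3}$ are opposite in the plane fan of $\lk(d_{-2},d_2)$. Let $X$, $R$, $Q$ and $L$ be the wall relations at $c_3$, $a_1$, $b_0$ and $a_{-1}$ in this link. By Lemma~\ref{lemma_polygon}(b), $G$ is a combination of these four with positive integer coefficients. Lemma~\ref{lemma_B} gives $R\succeq\rB_1$ and $L\succeq\rB_{-1}$. By Lemma~\ref{lemma_A} the expression $\rA_0$ is a relation, so $Q=\rA_0$.

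It follows that Lemma~\ref{lemma_R} applies to $R$, that its mirror image applies to $L$, and that Lemma~\ref{lemma_X} applies to $X$. Since the weight at $b_0$ is $2$, only two sequences of weights in Lemma~\ref{lemma_polygon}(b) remain.

\smallskip
\noindent\emph{Case 1: the weights are $(3,1,2,2)$.}
Then $G=X+3R+2\rA_0+L$. We have $R=\rB_1+\rC_2$ by Lemma~\ref{lemma_R}, and $X\succeq\rA_2+\rB_3$ by Lemma~\ref{lemma_X}. Hence $G\succeq(\rA_0+2\rB_1+\rA_2)+\rB_3+\rC_2$. Now
\begin{equation}
\label{equation_exchange}
\rA_0+2\rB_1+\rA_2=a_{-1}+a_3-2c_1=\rV_1^++\rV_1^-,
\end{equation}
and both terms on the right are relations by Lemma~\ref{lemma_heptagon}. Therefore
$$\rV_1^++\rB_3+\rC_2=b_4+d_{-4}-d_2-d_6$$
is small, contradicting Lemma~\ref{lemma_s}.

\smallskip
\noindent\emph{Case 2: the weights are $(1,2,2,1)$.}
Then $G=X+R+\rA_0+L$, and Lemma~\ref{lemma_R} gives
$$L=\rB_{-1}+\rC_{-2}=b_0+c_{-3}-a_{-1}-d_{-2}.$$
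Let $r$ be the weight of $X$ at $d_{-2}$. By Lemma~\ref{lemma_X}(2) we have $r\geq1$. Comparing the coefficients of $d_{-2}$ shows that $R$ has weight $-r$ there. By Lemma~\ref{lemma_R}(2),
\begin{equation}
\label{equation_case2}
G=X+Y+(r+1)\rB_1+r\,\rC_0^++\rA_0+L .
\end{equation}
We cannot have $X+Y\succeq\rA_2$. Otherwise~\eqref{equation_exchange} and Lemma~\ref{lemma_heptagon} would show that
$$\rV_1^-+\rC_0^++L=c_{-3}+d_6-d_{-4}-d_2$$
is small, contradicting Lemma~\ref{lemma_s}. Thus $X=\rV_3^-$ by Lemma~\ref{lemma_X}(1). So $r=1$, and~\eqref{equation_case2} gives $Y=c_1+c_3-2b_2$.

Apply Lemma~\ref{lemma_polygon}(b) to $Y$ in $\lk(a_1,b_2)=(d_0,c_1,d_2,c_3,d_4)$. It shows that $Y$ is the sum of the two small wall relations
$$c_3+d_0-d_4-(1-g)b_2-ga_1\quad\text{and}\quad c_1+d_4-d_0-(1+g)b_2+ga_1$$
for some integer $g$. Suppose that $g\neq0$. By Lemma~\ref{lemma_polygon}(c) the vector $a_1+a_3$ lies in the span of $b_2,d_4$ and in the span of $b_2,d_0$, so it equals $kb_2$ for some $k$. The same lemma, applied to the wall with negative weight at $a_1$, gives $Y\succeq a_1+a_3-kb_2$. The degree forces $k=2$, so $Y\succeq\rA_2$, which we have excluded. Hence $g=0$ and $Y\succeq\rC_2^-$.

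Set
$$\varphi=\rC_2^-+\rB_1+\rA_0+\rB_{-1}=b_{-2}+d_4-c_{-1}-d_0 .$$
By~\eqref{equation_case2} the relation $\varphi+\rC_{-2}$ is small. In $\lk(c_{-1},d_0)$ one arc from $d_4$ to $b_{-2}$ has the two interior vertices $d_{-6}$ and $a_{-3}$. By Lemma~\ref{lemma_polygon}(b) we have $\varphi=\omega+\omega'$, with wall relations
\begin{align*}
\omega&=a_{-3}+d_4-d_{-6}-xc_{-1}+(x-1)d_0,\\
\omega'&=b_{-2}+d_{-6}-a_{-3}+(x-1)c_{-1}-xd_0 .
\end{align*}
Here $x\geq1$ by Lemma~\ref{lemma_s}.

Suppose that $x\geq2$. Both relations have nonzero weight at $d_0$. As before, Lemma~\ref{lemma_polygon}(c) shows that $d_{-2}+d_0$ is a multiple of $c_{-1}$. It also shows that the corresponding relation $\delta$ and the relation $\omega-(x-1)\delta$ are small. So $\delta=d_{-2}+d_0-2c_{-1}$, and
$$\omega-(x-1)\delta=a_{-3}+d_4+(x-2)c_{-1}-d_{-6}-(x-1)d_{-2}$$
contradicts Lemma~\ref{lemma_s}.

Hence $x=1$ and $\omega=\rV_{-1}^-$. Lemma~\ref{lemma_B} gives $\omega'\succeq\rB_{-3}$. Therefore
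$$\rV_{-1}^-+\rB_{-3}+\rC_{-2}=b_{-4}+d_4-d_{-6}-d_{-2}$$
is small. This contradicts Lemma~\ref{lemma_s} and completes the proof.
\end{proof}

\section{Concluding Remarks}

For every Weyl group the cluster fan of~\cite{FZ-Y} is unimodular, and it is the normal fan of a polytope~\cite{CFZ}. Thus flag fans exist in the types $D$, $E$ and $F_4$, and only the convexity of the triangulated sphere fails.

Our obstructions use regularity, since they argue by induction on the height. This covers all pulling triangulations. We do not know whether one of the excluded complexes is a nonregular unimodular triangulation of the boundary of a reflexive polytope.

Theorem~\ref{theorem_unique}(1) fails for general reflexive polytopes if new vertices are allowed, already for the hexagon $\Gamma_2^B$. Is $P_n$ the only reflexive polytope whose boundary has a unimodular triangulation without new vertices that is isomorphic to $\Gamma_n^B$?

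\end{document}
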